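\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\cS}{\mathcal S}
\newcommand{\bS}{\mathbb S}
\newcommand{\convd}{\stackrel{d}{\to}}
\newcommand{\sign}{\operatorname{sign}}

\title{A short proof of the stable limit theorem for the\\
covariance operator of regularly varying functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent This paper deals with the sample covariance operator of
functional data which are regularly varying with index
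$\alpha\in(2,4)$. Kokoszka, Stoev and Xiong showed that it has an
$\alpha/2$--stable limit. We give a short proof based on one coupling
inequality, which compares the estimation error with the sum of a fixed
number of threshold exceedances. The inequality shows that the
normalized errors form a Cauchy sequence in the Wasserstein metric.
The existence of the limit, weak convergence and the convergence of
moments follow together. No domain of attraction theorem, Poisson
approximation or tightness estimate is used, and one of the two
original assumptions is not needed. We also correct the centering in
the original statement and recover the limits of the sample principal
components.
\end{abstract}

\section{Introduction}\label{s:i}

Functional principal components (FPCs) are computed from the sample
covariance operator, and their large sample behavior is inherited from
it. For iid mean zero functions $X,X_1,X_2,\ldots$ in $L^2$, the
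population and sample covariance operators are
\[
C=E[X\otimes X],\qquad
\widehat C=\frac1N\sum_{n=1}^N X_n\otimes X_n,
\]
where $(x\otimes y)(z)=\langle x,z\rangle y$. When $E\|X\|^4<\infty$,
the operator $N^{1/2}(\widehat C-C)$ is asymptotically normal, and
perturbation arguments carry this over to eigenvalues and
eigenfunctions, see \citet{dpr}.

\citet{ksx}, referred to below as KSX, treated functions which are
regularly varying with index $\alpha\in(2,4)$, so that the fourth
moment is infinite. Their main result, which extends a scalar theorem
of \citet{dr}, is that $\widehat C-C$, suitably normalized, converges
to an $\alpha/2$--stable Hilbert--Schmidt operator. The proof rests on
the domain of attraction theorem of \citet{km}. Verifying its
conditions requires an assumption on the tails of the FPC scores. The
centering is handled by a separate argument, and moments by a theorem
of \citet{ag}. Our objective is to obtain these conclusions directly.

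Several direct proofs of stable limit theorems are available. The
usual one cuts the summands at a threshold, bounds the variance of the
small ones, and proves a Poisson limit theorem for the large ones. It
then shows that the compensated Poisson sums converge as the threshold
is lowered, and interchanges the two limits. See Theorem 3.8.2 of
\citet{durrett} for scalars and \citet{rs} for a function space.
\citet{lwz}, who also discuss Hilbert spaces, work instead with the
joint limit of the largest order statistics and a random series.
\citet{acdh} obtain rates by Stein's method on the Poisson space.
Coupling proofs on the real line were given by \citet{ss}, who use
quantile functions, and by \citet{js}, who use the Wasserstein metric
but need a pure power normalization.

The closest of these to our argument is the threshold proof. We take
from it the splitting of the summands, the variance bound, and the fact
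that exceedances are iid. Our observation is that the Poisson step can
be left out. The number of exceedances may be replaced by a constant,
in the spirit of \citet{anscombe}, because the error this causes is of
the same order as the error already made by dropping the small
summands. The limit need not be constructed either, since the resulting
bound is a Cauchy criterion. Finally, the bound holds in $L^\gamma$ for
every $1\le\gamma<\alpha/2$, so moments need no further work. We have
not found this argument in the literature. The contribution is the
proof: the limit theorem itself, also without the assumption on the
scores, is within the scope of the Banach space theory of
\citet{araujo}.

The remaining sections are arranged as follows.
Section~\ref{s:prelim} sets out the assumption and the standard facts
we use. Section~\ref{s:hatC} presents the coupling inequality and the
limit theorem, and explains a correction to the centering in KSX.
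Section~\ref{s:eig} gives the consequences for eigenfunctions and
eigenvalues. The application to regression in KSX is not revisited.
Proofs are collected in Section~\ref{s:p}, after the references.
Results of KSX are cited by their numbers in the arXiv version, and
none of them is used in the proofs.

We end the introduction with an informal picture of the argument.
Choose a level $u$ which $\|X_n\|^2$ exceeds, on average, for $m$ of
the $N$ curves. Measured in units of $u$, the curves below the level
contribute to $N(\widehat C-C)$ a fluctuation of order $m^{1/2}$. The
number of curves above it is $m$, up to an error which is also of order
$m^{1/2}$. Thus $N(\widehat C-C)/u$ is within $O(m^{1/2})$ of a
centered sum of exactly $m$ exceedances, and the law of that sum
settles down as $N\to\infty$. The natural scale of such a sum is
$m^{2/\alpha}$, and $m^{1/2}$ is negligible on this scale precisely
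because $\alpha<4$.

\section{Preliminaries}\label{s:prelim}

Let $H=L^2$, or any other real separable Hilbert space of infinite
dimension, and let $\cS$ be the separable Hilbert space of
Hilbert--Schmidt operators on $H$. Their unit spheres are $\bS_H$ and
$\bS_\cS$. Norms and inner products in both spaces are written without
subscripts, so the norm of an operator is always the Hilbert--Schmidt
norm. The map $x\mapsto x\otimes x$ from $H$ to $\cS$ is continuous,
and $\|x\otimes x\|=\|x\|^2$.

KSX list three equivalent definitions of regular variation. We work
with the polar one.

\begin{definition}\label{d:RV}
A random element $X$ of $H$ is regularly varying with index $\alpha>0$
and angular measure $\Gamma_X$, a probability measure on $\bS_H$, if
\begin{equation}\label{e:RV}
\frac{P(\|X\|>tu,\ X/\|X\|\in A)}{P(\|X\|>u)}
\to t^{-\alpha}\Gamma_X(A),\qquad u\to\infty,
\end{equation}
for all $t>0$ and all $\Gamma_X$--continuity sets $A$.
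\end{definition}

\begin{assumption}\label{a:RV}
The functions $X,X_1,X_2,\ldots$ are iid, centered, and regularly
varying with index $\alpha\in(2,4)$.
\end{assumption}

This is Assumption 2.1 of KSX. Their Assumption 2.2, on the scores, is
not imposed. We put
\[
p=\alpha/2\in(1,2),\qquad Y=X\otimes X,\qquad Y_n=X_n\otimes X_n,
\qquad q(u)=P(\|Y\|>u).
\]
By \eqref{e:RV}, $q$ is a regularly varying function with exponent
$-p$. Hence $E\|Y\|^\gamma<\infty$ for $0<\gamma<p$, and $C=EY$ exists
in $\cS$. As in KSX, $a_N=N^{1/\alpha}L_0(N)$, with $L_0$ slowly
varying, is chosen so that $NP(\|X\|>a_N)\to1$. It follows that
\begin{equation}\label{e:aN}
Nq(c\,a_N^2)\to c^{-p},\qquad c>0.
\end{equation}

Karamata's theorem, Theorem 1.5.11 of \citet{bgt}, applied to $tq(t)$
and $t^{\gamma-1}q(t)$, states that for $\gamma<p<2$, as $u\to\infty$,
\begin{equation}\label{e:Kar}
\int_0^u tq(t)\,dt\sim\frac{u^2q(u)}{2-p},\qquad
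\int_u^\infty t^{\gamma-1}q(t)\,dt\sim\frac{u^\gamma q(u)}{p-\gamma}.
\end{equation}

For $\gamma\ge1$, write $|U|_\gamma=(E\|U\|^\gamma)^{1/\gamma}$. The
Wasserstein distance $d_\gamma(U,V)$ is the infimum of
$|U'-V'|_\gamma$ over all pairs in which $U'$ has the law of $U$ and
$V'$ has the law of $V$. We need two of its general properties, valid
in every separable Hilbert space, see Theorems 6.18 and 6.9 of
\citet{villani}.
\begin{itemize}
\item[(W1)] $d_\gamma$ is a complete metric on the set of laws with
$|U|_\gamma<\infty$.
\item[(W2)] On this set, $d_\gamma(U_n,U)\to0$ if and only if
$U_n\convd U$ and $|U_n|_\gamma\to|U|_\gamma$.
\end{itemize}
It is immediate from the definition that
$d_\gamma(cU,cV)=c\,d_\gamma(U,V)$ for $c>0$ and that
$\|EU-EV\|\le d_\gamma(U,V)$. Taking iid copies of a coupling of $U$
and $V$, and using Minkowski's inequality, we also get, for iid copies
$U_j$ of $U$ and $V_j$ of $V$,
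\begin{equation}\label{e:sub}
d_\gamma\Big(\sum_{j=1}^m(U_j-EU),\ \sum_{j=1}^m(V_j-EV)\Big)
\le 2m\,d_\gamma(U,V).
\end{equation}

\section{The stable limit of $\widehat C$}\label{s:hatC}

The object of study is
\[
Z_N=Na_N^{-2}(\widehat C-C)=a_N^{-2}\sum_{n=1}^N(Y_n-EY).
\]
Stable laws are parametrized as in KSX. For a finite measure $\sigma$
on $\bS_\cS$ and $\beta\in\cS$, the notation $S\sim[p,\sigma,\beta]$
means that for all $\Psi\in\cS$,
\begin{equation}\label{e:cf}
Ee^{i\langle\Psi,S\rangle}=\exp\Big\{i\langle\Psi,\beta\rangle
-\int_{\bS_\cS}|\langle\Psi,s\rangle|^p
\Big(1-i\tan\frac{\pi p}{2}\,\sign\langle\Psi,s\rangle\Big)\sigma(ds)\Big\}.
\end{equation}
Since $p>1$, the shift $\beta$ is the mean of $S$.

Let $W^u$ have the conditional law of $Y/u$ given $\|Y\|>u$, and let
\[
W=R\,\Theta\otimes\Theta,
\]
where $R$ and $\Theta$ are independent, $P(R>r)=r^{-p}$ for $r\ge1$,
and $\Theta$ has law $\Gamma_X$. We write $W_j^u$ and $W_j$, $j\ge1$,
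for iid copies of $W^u$ and $W$. The first proposition translates
Assumption~\ref{a:RV} into the form we need. That $X\otimes X$ inherits
regular variation from $X$ is known from Lemma 2.1 of \citet{mr} and
from KSX.

\begin{proposition}\label{p:W}
Under Assumption~\ref{a:RV}, $d_\gamma(W^u,W)\to0$ as $u\to\infty$, for
every $\gamma\in[1,p)$.
\end{proposition}

The second proposition is the coupling inequality. It is not
asymptotic and does not involve regular variation.

\begin{proposition}\label{p:C}
Let $Y,Y_1,Y_2,\ldots$ be iid in a separable Hilbert space, with
$|Y|_\gamma<\infty$ for some $\gamma\in[1,2]$. Let $u>0$ be such that
$q=P(\|Y\|>u)>0$. Then, for all $N,m\ge1$,
\begin{multline*}
d_\gamma\Big(\frac1u\sum_{n=1}^N(Y_n-EY),\ \sum_{j=1}^m(W_j^u-EW^u)\Big)\\
\le\Big(\frac{2N}{u^2}\int_0^u tP(\|Y\|>t)\,dt\Big)^{1/2}
+\big(\sqrt{Nq}+2|Nq-m|\big)\,|W^u|_\gamma .
\end{multline*}
\end{proposition}

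These two propositions yield the limit theorem. Below,
$\Gamma(\cdot)$ without a subscript is the gamma function.

\begin{theorem}\label{t:main}
Under Assumption~\ref{a:RV},
\[
Z_N\convd Z\sim[p,\sigma,0]\ \ \text{in }\cS,\qquad
\sigma=\Gamma(1-p)\cos\frac{\pi p}{2}\;P(\Theta\otimes\Theta\in\cdot\,).
\]
Moreover, $E\|Z_N\|^\gamma\to E\|Z\|^\gamma<\infty$ for every
$\gamma\in(0,p)$.
\end{theorem}

Theorems 3.2 and 3.3 of KSX are phrased in terms of a truncated mean
and a constant multiple of $a_N^2$. The next result gives that form,
for every value of the constant.

\begin{theorem}\label{t:KSX}
Let Assumption~\ref{a:RV} hold. For $c>0$, set
\[
k_N=c\,a_N^2,\qquad
\psi_N=NE\big[(X\otimes X)I_{\{\|X\|^2\le k_N\}}\big],\qquad
\beta=c^{-\alpha/2}\frac{\alpha}{\alpha-2}
\int_{\bS_H}(\theta\otimes\theta)\,\Gamma_X(d\theta).
\]
Then, with $S\sim[\alpha/2,\,c^{-\alpha/2}\sigma,\,\beta]$,
\begin{equation}\label{e:KSX}
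k_N^{-1}\Big(\sum_{n=1}^NX_n\otimes X_n-\psi_N\Big)\convd S,
\qquad
Nk_N^{-1}(\widehat C-C)\convd S-\beta.
\end{equation}
\end{theorem}

\begin{remark}\label{r:center}
Put $M=\int(\theta\otimes\theta)\Gamma_X(d\theta)$. This operator has
trace one, so it is not zero. KSX take
$c=(\alpha/(4-\alpha))^{2/\alpha}$, and state \eqref{e:KSX} with
$S\sim[\alpha/2,\sigma_S,0]$ and with $\frac{\alpha}{\alpha-2}M$ in
place of $\beta$. The normalization and the spectral measure agree with
Theorem~\ref{t:KSX}, but the two shifts need to be corrected.

First, $S$ cannot have shift zero. The operators
$Nk_N^{-1}(\widehat C-C)$ are centered and, by Theorem~\ref{t:main},
uniformly integrable, so their limit is centered. It is therefore
$S-\beta$ which has shift zero. Second, the constant
$\alpha/(\alpha-2)$ belongs to $c=1$, the threshold for which it is
computed in the proof in KSX. For the value of $c$ in their statement,
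$\beta=\frac{4-\alpha}{\alpha-2}M$. Neither change affects any rate of
convergence.
\end{remark}

The bound on first moments also gives the almost sure rate in
Corollary 3.1 of KSX, an instance of the Marcinkiewicz--Zygmund law.

\begin{corollary}\label{c:as}
Under Assumption~\ref{a:RV}, $N^{1-1/\gamma}\|\widehat C-C\|\to0$
almost surely, for every $\gamma\in[1,p)$.
\end{corollary}

\section{Limits of the sample eigenfunctions and eigenvalues}
\label{s:eig}

Let $\lambda_j$ and $\hat\lambda_j$ be the eigenvalues of $C$ and
$\widehat C$, in decreasing order. Let $v_j$ and $\hat v_j$ be the
corresponding unit eigenfunctions, with signs chosen so that
$\langle\hat v_j,v_j\rangle\ge0$. Put
$r_N=Na_N^{-2}=N^{1-2/\alpha}L_0^{-2}(N)$.

\begin{assumption}\label{a:la}
For some $J\ge1$, $\lambda_1>\lambda_2>\cdots>\lambda_{J+1}$.
\end{assumption}

For $j\le J$, let $g_j=\min_{k\ne j}|\lambda_j-\lambda_k|>0$. Define
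$G_j$ to be zero on $v_j$ and the inverse of $\lambda_j-C$ on the
orthogonal complement of $v_j$. Its operator norm is at most $1/g_j$.
In an orthonormal eigenbasis of $C$,
\[
T_j:=G_jZv_j=\sum_{k\ne j}(\lambda_j-\lambda_k)^{-1}
\langle Z,v_j\otimes v_k\rangle v_k.
\]
The following theorem contains Corollary 4.1 of KSX and, together with
Theorem~\ref{t:main}, their Theorem 4.2. Its proof is the standard
first order perturbation argument, cf.\ \citet{dpr} and Chapter 4 of
\citet{bosq}, and is included for completeness.

\begin{theorem}\label{t:eig}
Let Assumption~\ref{a:RV} hold and let $\gamma\in(0,p)$. Then
$\sup_N r_N^\gamma E|\hat\lambda_j-\lambda_j|^\gamma<\infty$ for all
$j\ge1$. If Assumption~\ref{a:la} holds as well, then
$\sup_N r_N^\gamma E\|\hat v_j-v_j\|^\gamma<\infty$ for $j\le J$, and
\[
\big\{r_N(\hat v_j-v_j),\ r_N(\hat\lambda_j-\lambda_j)\big\}_{j\le J}
\convd\big\{T_j,\ \langle Zv_j,v_j\rangle\big\}_{j\le J}
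\quad\text{in }(H\times\mathbb R)^J.
\]
\end{theorem}

The limit is a continuous linear image of $Z$. It is therefore jointly
$\alpha/2$--stable, possibly with degenerate components.

\newpage
\centerline{\LARGE\it Supplement}

\section{Proofs}\label{s:p}

\subsection{Proofs for Section~\ref{s:hatC}}

\subsubsection*{Proof of Proposition~\ref{p:W}}

Condition on $\|X\|^2>u$. By \eqref{e:RV}, the probability that
$(\|X\|^2/u,\,X/\|X\|)$ falls in $(s,t]\times A$ tends to
$(s^{-p}-t^{-p})\Gamma_X(A)$, for $1\le s<t$ and every continuity set
$A$. These rectangles form a $\pi$--system, and every open subset of
$(1,\infty)\times\bS_H$ is a countable union of them. Hence the pair
converges in law to $(R,\Theta)$, by Theorem 2.2 of \citet{bill}.
Applying the continuous map $(r,\theta)\mapsto r\,\theta\otimes\theta$
gives $W^u\convd W$. By \eqref{e:Kar},
\[
E\|W^u\|^\gamma
=1+\frac{\gamma}{u^\gamma q(u)}\int_u^\infty t^{\gamma-1}q(t)\,dt
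\to\frac{p}{p-\gamma}=E\|W\|^\gamma,
\]
and (W2) applies.\qed

\subsubsection*{Proof of Proposition~\ref{p:C}}

Dividing $Y$ by $u$, we may assume that $u=1$. Let $W_1^u,W_2^u,\ldots$
be the successive terms of the infinite sequence $Y_1,Y_2,\ldots$ whose
norm exceeds $1$, and let $B$ count those with index at most $N$. Given
all the indicators $I_{\{\|Y_n\|>1\}}$, the $W_j^u$ are iid with the
law of $W^u$. They are therefore iid and independent of $B$, which is
binomial with parameters $N$ and $q$.

Put $V_n=Y_nI_{\{\|Y_n\|\le1\}}$. Since $EY=EV_1+qEW^u$, the difference
of the two sums in the proposition equals
\[
\sum_{n=1}^N(V_n-EV_n)
+\Big(\sum_{j=1}^BW_j^u-\sum_{j=1}^mW_j^u\Big)+(m-Nq)EW^u.
\]
We bound the norm $|\cdot|_\gamma$ of each term, using
$|\cdot|_\gamma\le|\cdot|_2$. By orthogonality, the first term has
second moment at most
\[
NE\|V_1\|^2\le NE\min(\|Y\|,1)^2=2N\int_0^1tP(\|Y\|>t)\,dt.
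\]
Up to sign, the second term is a sum of $|B-m|$ of the $W_j^u$. By
Minkowski's inequality, applied conditionally on $B$, its norm is at
most
\[
\big(E(B-m)^2\big)^{1/2}\,|W^u|_\gamma
\le\big(\sqrt{Nq}+|Nq-m|\big)|W^u|_\gamma.
\]
The norm of the third term is at most $|Nq-m|\,|W^u|_\gamma$.\qed

\subsubsection*{Proof of Theorem~\ref{t:main}}

\emph{Convergence.} Fix $\gamma\in[1,p)$ and $m\ge1$, and set
\[
U_m=m^{-1/p}\sum_{j=1}^m(W_j-EW),\qquad u=m^{-1/p}a_N^2.
\]
Then $Z_N=m^{-1/p}u^{-1}\sum_{n\le N}(Y_n-EY)$, and $Nq(u)\to m$ as
$N\to\infty$, by \eqref{e:aN}. By \eqref{e:Kar} and
Proposition~\ref{p:W}, the bound in Proposition~\ref{p:C} tends to
$Km^{1/2}$, where $K=(2/(2-p))^{1/2}+|W|_\gamma$. By \eqref{e:sub},
replacing the $W_j^u$ by the $W_j$ costs at most
$2m\,d_\gamma(W^u,W)$, which tends to zero. Multiplying by $m^{-1/p}$,
we obtain
\begin{equation}\label{e:key}
\limsup_{N\to\infty}d_\gamma(Z_N,U_m)\le Km^{1/2-1/p}.
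\end{equation}
Consequently,
$\limsup_{N,N'\to\infty}d_\gamma(Z_N,Z_{N'})\le2Km^{1/2-1/p}$ for every
$m$. As $p<2$, the laws of the $Z_N$ form a Cauchy sequence. By (W1)
and (W2), there is a random element $Z$ of $\cS$ such that
$Z_N\convd Z$ and $E\|Z_N\|^\gamma\to E\|Z\|^\gamma<\infty$. Being the
weak limit, the law of $Z$ does not depend on $\gamma$. Moments of
order less than one converge because the first moments are bounded.

\medskip
\noindent\emph{Identification of the limit.} By \eqref{e:key},
$d_\gamma(Z,U_m)\le Km^{1/2-1/p}$, so $Z$ is also the limit in law of
the Pareto sums $U_m$. Fix $\Psi\in\cS$ and put
\[
h=\langle\Psi,\Theta\otimes\Theta\rangle,\qquad \eta=Rh,\qquad
t=m^{-1/p},\qquad f(x)=e^{ix}-1-ix.
\]
Since $|h|\le\|\Psi\|$ and $|f(x)|\le\min(x^2,2|x|)$, dominated
convergence gives, as $m\to\infty$,
\[
mEf(t\eta)=E\int_t^\infty f(rh)\,pr^{-p-1}dr
\to E\int_0^\infty f(rh)\,pr^{-p-1}dr=:\phi.
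\]
Because $e^{-ix}(1+ix)=1+O(x^2)$ and $t^2=o(1/m)$,
\[
Ee^{i\langle\Psi,U_m\rangle}
=\Big[e^{-itE\eta}\big(1+itE\eta+Ef(t\eta)\big)\Big]^m
=\Big[1+\frac{\phi+o(1)}{m}\Big]^m\to e^{\phi}.
\]
The classical integral
$\int_0^\infty f(\pm r)r^{-p-1}dr=\Gamma(-p)e^{\mp i\pi p/2}$, see
Lemma 14.11 of \citet{sato}, and the identity
$p\Gamma(-p)=-\Gamma(1-p)$ show that
\[
\phi=-\Gamma(1-p)\cos\frac{\pi p}{2}\;
E\Big[|h|^p\Big(1-i\tan\frac{\pi p}{2}\,\sign h\Big)\Big].
\]
This is the exponent in \eqref{e:cf} for $[p,\sigma,0]$.\qed

\subsubsection*{Proof of Theorem~\ref{t:KSX}}

We have $Nk_N^{-1}(\widehat C-C)=c^{-1}Z_N$ and
\[
k_N^{-1}\Big(\sum_{n=1}^NY_n-\psi_N\Big)
=c^{-1}Z_N+Nq(k_N)\,EW^{k_N}.
\]
By \eqref{e:aN} and Proposition~\ref{p:W}, the last term tends to
$c^{-p}EW=c^{-p}\frac{p}{p-1}E[\Theta\otimes\Theta]=\beta$. Both limits
in \eqref{e:KSX} thus hold with
$S=c^{-1}Z+\beta\sim[p,c^{-p}\sigma,\beta]$.\qed

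\subsubsection*{Proof of Corollary~\ref{c:as}}

Let $D_n=\sum_{i\le n}(Y_i-EY)$. Doob's inequality for the
submartingale $\|D_n\|$ gives, for $\epsilon>0$,
\[
P\Big(\max_{n\le N}\|D_n\|>\epsilon N^{1/\gamma}\Big)
\le\epsilon^{-1}N^{-1/\gamma}a_N^2\,E\|Z_N\|.
\]
The means $E\|Z_N\|$ are bounded and $1/p<1/\gamma$, so the right side
is summable over $N=2^k$. By the Borel--Cantelli lemma,
$n^{-1/\gamma}\|D_n\|\to0$ almost surely.\qed

\subsection{Proof of Theorem~\ref{t:eig}}

Put $\Delta=\widehat C-C$ and $\delta=\|\Delta\|$. The min--max
principle gives $|\hat\lambda_j-\lambda_j|\le\delta$ for all $j$. The
rest follows from a deterministic lemma.

\begin{lemma}\label{l:pert}
Under Assumption~\ref{a:la}, for $j\le J$,
$\|\hat v_j-v_j\|\le2\sqrt2\,\delta/g_j$ and
\[
\|\hat v_j-v_j-G_j\Delta v_j\|\le10\,\delta^2/g_j^2,\qquad
|\hat\lambda_j-\lambda_j-\langle\Delta v_j,v_j\rangle|\le6\,\delta^2/g_j.
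\]
\end{lemma}

\begin{proof}
Drop the index $j$, and write $\ell=\hat\lambda-\lambda$,
$w=\hat v-v$ and $s=\langle\hat v,v\rangle\in[0,1]$. The eigenvalue
equation for $\widehat C$ reads
\begin{equation}\label{e:ev}
(\lambda-C)\hat v=(\Delta-\ell)\hat v,
\end{equation}
and $\Delta-\ell$ has operator norm at most $2\delta$. Applying $G$ to
\eqref{e:ev} gives $\hat v-sv=G(\Delta-\ell)\hat v$, so
\[
\|w\|^2=2(1-s)\le2(1-s^2)=2\|\hat v-sv\|^2\le8\delta^2/g^2.
\]
Since $Gv=0$, the same identity can be written as
\[
w-G\Delta v=G(\Delta-\ell)w-\tfrac12\|w\|^2v,
\]
and the right side has norm at most $(4\sqrt2+4)\delta^2/g^2$. The
inner product of \eqref{e:ev} with $v$ gives
$\ell-\langle\Delta v,v\rangle=\langle(\Delta-\ell)w,v\rangle$, whose
absolute value is at most $4\sqrt2\,\delta^2/g$.
\end{proof}

Since $r_N\delta=\|Z_N\|$, the moment bounds follow from
Theorem~\ref{t:main} and the two bounds which are linear in $\delta$.
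Next, $r_N\delta^2=r_N^{-1}\|Z_N\|^2\to0$ in probability, so
Lemma~\ref{l:pert} yields
\[
r_N(\hat v_j-v_j)=G_jZ_Nv_j+o_P(1),\qquad
r_N(\hat\lambda_j-\lambda_j)=\langle Z_Nv_j,v_j\rangle+o_P(1).
\]
The leading terms are continuous linear functions of $Z_N$. The joint
convergence now follows from Theorem~\ref{t:main} and Slutsky's
lemma.\qed

\end{document}
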